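\documentclass[amsmath,amssymb,aps,prd,onecolumn,nofootinbib]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Wr}{\mathcal{W}}
\newcommand{\Ain}{A_{\rm in}}
\newcommand{\Aout}{A_{\rm out}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Quasinormal modes of the Schwarzschild black hole by asymptotic iteration: Convergence analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the asymptotic iteration method converges to every nonimaginary quasinormal frequency of spin $0$, $1/2$, $1$, $3/2$, $2$ and $5/2$ fields in the Schwarzschild spacetime, with no spurious limits off the imaginary axis, provided that the expansion point is suitably placed. For spins up to $2$ the condition is sharp: in the compact radial coordinate, the point must be at least as close to the horizon as to infinity. Otherwise the method finds the zeros of a Stokes multiplier, none of which is a nonimaginary quasinormal frequency. We obtain the leading error, which is exponentially small in the square root of the number of iterations, and the density with which spurious roots fill the branch cut. We also explain the purely imaginary frequencies $M\omega=-ik/4$ reported for spin $1/2$ and $3/2$. They attract the roots because the horizon becomes an apparent singularity, and none of the tabulated values is a quasinormal frequency. The convergence theorem extends to subextremal Kerr black holes and to massive scalar fields.
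\end{abstract}

\maketitle

\section{Introduction}

A perturbed black hole relaxes through damped oscillations, the quasinormal modes (QNMs), which are ingoing at the horizon and outgoing at infinity \cite{Berti}. Even for the Schwarzschild solution the quasinormal (QN) frequencies have to be computed numerically. A common tool is the asymptotic iteration method (AIM) of Ciftci, Hall and Saad \cite{CHS}, adapted to black holes by Cho \emph{et al.} \cite{Cho}. It differentiates the equation $n$ times at an expansion point $\xi$ and solves an algebraic condition for the frequency.

Mamani, Masa, Sanches and Zanchin \cite{MMSZ} applied the AIM and the pseudo-spectral method to fields of spin $0$ to $5/2$ and found close agreement between the two. They also reported purely imaginary frequencies for the half-integer spins, and left unexplained why these coincide for spin $1/2$ and $3/2$. Their evidence is numerical, and they take the outcome of the AIM to be independent of $\xi$.

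The theory of the AIM has lagged behind its use. The choice of $\xi$ was left open in Ref.~\cite{CHS}, and it is usually made by trial or at the peak of the potential. The method has been related to Taylor series \cite{Fernandez} and to continued fractions \cite{Matamala}. Ismail and Saad \cite{IS} settled the case of constant coefficients and gave a necessary condition for success. Batic and Nowakowski \cite{BN} gave conditions under which the ratio $s_n/\lambda_n$ of the AIM coefficients converges. We know of no proof that the roots converge to QN frequencies.

In turn, Batic, Dutykh and Sukaiti \cite{BDS} proved that finite regularity at the endpoints does not select QNMs far down the imaginary axis. They also gave numerical evidence that a ladder of imaginary spin $2$ eigenvalues is spurious. Nine scalar QN frequencies were certified by a different method in Ref.~\cite{BDSch}.

In this paper we find the large-$n$ behavior of the AIM condition for equations with one regular and one irregular singular endpoint. From it we obtain convergence, the sharp restriction on $\xi$, the error and the spurious roots. Two ideas are borrowed. Reading high derivatives of a solution from the nearest singular points goes back to N\"orlund and Perron \cite{Perron}. That a mode on the branch cut must be a closed-form solution is an idea found in the work of Maassen van den Brink \cite{MvdB} and of Cook and Zalutskiy \cite{CZ}.

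Section~\ref{eom} sets up the equations, and Sec.~\ref{aim} proves the asymptotic formula. Section~\ref{results} draws its consequences for the QN frequencies, while Sec.~\ref{imag} treats the imaginary axis. We conclude in Sec.~\ref{concl}. Two lemmas are proved in Appendices~\ref{appA} and \ref{appB}.

\section{Equations of motion}
\label{eom}

We set $2M=1$ and $u=1/r$, and take the time dependence $e^{-i\omega t}$. A dot denotes the derivative with respect to the tortoise coordinate $r_*$, so that $\dot u=-u^2(1-u)$. Each field obeys
\begin{equation}\label{schr}
\ddot\psi+(\omega^2-V)\psi=0 .
\end{equation}
In every case we use a coordinate $x$ that is $0$ at infinity and $1$ at the horizon. Up to an affine change, which does not affect the AIM, it is the coordinate of Ref.~\cite{MMSZ}.

\subsection{Spin $0$, $1$ and $2$ perturbations}

Here $V=u^2(1-u)[\ell(\ell+1)+(1-s^2)u]$, and we take $x=u$.

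\subsection{Spin $1/2$ and $3/2$ perturbations}

Let $\chi=\sqrt{1-u}$, so that $\dot\chi=\chi u^2/2$, and take $x=1-\chi$. The potentials have the form $V=W^2+\dot W$ \cite{ChoD,Chen}, with
\begin{equation}
W_{1/2}=\kappa\chi u\quad(\kappa=\ell+1),\qquad
W_{3/2}=\frac{\kappa\mu\chi u}{\kappa^2-\chi^2}\quad(\kappa=\ell+2,\ \mu=\kappa^2-1),
\end{equation}
and $\ell=0,1,2,\dots$. The pole of $W_{3/2}$ at $\chi=\kappa$ cancels in the potential. Direct calculation gives
\begin{equation}\label{V32}
V_{3/2}=\frac{\kappa\mu\chi u^2(\chi^2+2\kappa\chi+1)}{2(\chi+\kappa)^2}=\dot U,\qquad
U=\frac{\kappa\mu(\chi^2-1)}{\chi+\kappa}.
\end{equation}

For $\omega\ne0$ define $F$ and $G$ by $F+G=\psi$ and $i\omega(F-G)=\dot\psi-W\psi$. Then Eq.~\eqref{schr} is equivalent to
\begin{equation}\label{FG}
\dot F=i\omega F+WG,\qquad \dot G=-i\omega G+WF .
\end{equation}
Both functions $W$ are odd in $\chi$. Writing $z=\chi^2$, $W=\chi w(z)$ and $F=\chi\tilde F$, we get a system with coefficients rational in $z$,
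\begin{equation}\label{zsys}
zu^2\frac{d\tilde F}{dz}=\Big(i\omega-\frac{u^2}{2}\Big)\tilde F+wG,\qquad
zu^2\frac{dG}{dz}=zw\tilde F-i\omega G .
\end{equation}
Its exponents at $z=0$ are $-i\omega$ and $i\omega-1/2$. The ingoing solution is the Frobenius solution $(\tilde F,G)=z^{-i\omega}\times(\text{holomorphic in }z)$. It is meromorphic in $\omega$, with poles only where $2i\omega-1/2$ is a nonnegative integer. At such a pole we replace it by its leading Laurent coefficient, which is a nonzero solution of the same form.

\subsection{Spin $5/2$ perturbations}

We take as given the equation in Appendix A of Ref.~\cite{MMSZ}, again with $x=1-\chi$. It corresponds to
\begin{equation}\label{V52}
V_{5/2}=\frac{\chi^2u^2\,\Pi(\chi)}{D(\chi)^2},\qquad D=30u+(\ell+1)(\ell+5)(5+3\chi^3u^3),
\end{equation}
where $\Pi$ is a real polynomial whose form will not matter.

\subsection{Boundary conditions}

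In all cases $1-u=(1-x)^\nu$, with $\nu=1$ for integer and $\nu=2$ for half-integer spin. We put
\begin{equation}
\psi=Ey,\qquad E=u^{-m}e^{i\omega/u}[u(1-u)]^{-i\omega},
\end{equation}
where $m=1$ in Ref.~\cite{MMSZ} and $m=0$ in Ref.~\cite{Cho}. With primes denoting $d/dx$, Eq.~\eqref{schr} becomes
\begin{equation}\label{ode}
y''=\lambda_0y'+s_0y ,
\end{equation}
where
\begin{equation}\label{coef}
\lambda_0=-\frac{J'+2g}{J},\quad s_0=\frac{V-\omega^2-g^2-Jg'}{J^2},\quad
J=-\frac{u^2(1-x)}{\nu},\quad g=mu(1-u)+i\omega(1-2u^2).
\end{equation}

Theorems~\ref{main} and \ref{conv} below use only the following properties.
\begin{enumerate}
\item[(H1)] $\lambda_0$ and $s_0$ are rational in $x$ and holomorphic in $\omega$. Their poles lie in a fixed finite set that does not meet $(0,1)$.
\item[(H2)] At $x=1$ the poles are at most simple, and the exponents are $0$ and $\alpha(\omega)$.
\item[(H3)] At $x=0$, $\lambda_0=-a(\omega)/x^2+O(x^{-1})$ and $s_0=ma/x^3+O(x^{-2})$, for an integer $m\ge0$.
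\end{enumerate}
By (H3), the formal solutions at $x=0$ are $x^m(1+\cdots)$ and $e^{a/x}x^b(1+\cdots)$ for some $b(\omega)$. For Eq.~\eqref{coef},
\begin{equation}
\alpha=2i\nu\omega,\qquad a=-2i\omega/\nu,\qquad b=m+2i\omega .
\end{equation}
Let $\Omega$ be the set of frequencies with $a\notin(-\infty,0]$ and $\alpha\notin\mathbb Z$. For Schwarzschild it contains every $\omega$ with $\re\omega\ne0$. On $\Omega$ we write $\varphi=\arg a\in(-\pi,\pi)$.

At the horizon there are the solutions $y_H=1+O(1-x)$, which is holomorphic and ingoing, and $y_\alpha=(1-x)^\alpha[1+O(1-x)]$. At $x=0$ we use the classical theorem on singular points of rank one (Ref.~\cite{Olver}, Chap.~7). It gives unique solutions whose asymptotic expansions are the formal ones in the following sectors:
\begin{equation}\label{sectors}
y_\infty\sim x^m\quad\big(|\arg x-\varphi|<\tfrac{3\pi}2\big),\qquad
y_\pm\sim e^{a/x}x^b\quad\big(|\arg x-\varphi\mp\pi|<\tfrac{3\pi}2\big).
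\end{equation}
They are holomorphic in $\omega$. The expansions are uniform in closed subsectors and locally uniform in $\omega$. The outgoing solution is $y_\infty$. Writing
\begin{equation}
y_H=\Aout\,y_\infty+\Ain\,y_+ ,
\end{equation}
the QN frequencies in $\Omega$ are the zeros of $\Ain$. For real $\omega\neq0$ flux conservation gives $\Ain\ne0$, so the Schwarzschild zeros are isolated.

The two continuations of $y_\infty$ around $x=0$ have the same expansion. Their difference is therefore a multiple of the exponentially small solution,
\begin{equation}\label{stokes}
y_\infty(xe^{-i\pi})-y_\infty(xe^{i\pi})=iS(\omega)\,e^{-a/x}x^b[1+O(x)],\qquad |\arg x-\varphi|<\tfrac\pi2 .
\end{equation}
This defines the Stokes multiplier $S$, which is holomorphic on $\Omega$. If $S=0$, then $y_\infty$ is single valued and bounded near $x=0$, and hence holomorphic there.

We call $\xi\in(0,1)$ \emph{admissible} if the disk $|x-\xi|\le\xi$ contains no pole other than $0$ and $1$. For $s\le2$ every $\xi$ is admissible, since the only further poles are $\chi=-1$ and $\chi=-\kappa$. For $s=5/2$, on the disk $|\chi-\frac12|\le\frac12$ we have $\re u\ge0$ and $|\chi u|=|\chi(1-\chi)|\,|1+\chi|\le1$, so $\re D>0$. Thus all $\xi$ below some $\xi_1>1/2$ are admissible.

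\section{The asymptotic iteration method}
\label{aim}

Differentiating Eq.~\eqref{ode} gives $y^{(n+2)}=\lambda_ny'+s_ny$, where
\begin{equation}
\lambda_n=\lambda_{n-1}'+s_{n-1}+\lambda_0\lambda_{n-1},\qquad s_n=s_{n-1}'+s_0\lambda_{n-1}.
\end{equation}
The AIM solves $\delta_n=s_n\lambda_{n-1}-\lambda_ns_{n-1}=0$ for $\omega$ at $x=\xi$. The improved algorithm of Ref.~\cite{Cho} evaluates the same quantity. We normalize it as
\begin{equation}
\Delta_n(\omega)=-\frac{\delta_{n-1}(\xi,\omega)}{n!\,(n+1)!},
\end{equation}
and call the zeros of $\Delta_n$ the AIM roots.

Let $T_n(y)=y^{(n)}(\xi)/n!$, and let $\Wr[y,\tilde y]$ be the Wronskian $y\tilde y'-y'\tilde y$ at $\xi$. Substitution shows that any two solutions satisfy
\begin{equation}\label{cas}
\Delta_n\,\Wr[y,\tilde y]=T_n(y)T_{n+1}(\tilde y)-T_{n+1}(y)T_n(\tilde y).
\end{equation}

In what follows $[1]$ stands for a factor $1+O(n^{-1/2})$, and $c$, $C$ are positive constants that may change from line to line. With principal branches we set
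\begin{equation}
\beta=a/\xi,\qquad \zeta=\sqrt{\beta n},\qquad t_*=\sqrt{\beta/n}.
\end{equation}
Notice that $\re\zeta\ge c\sqrt n$ on compact subsets of $\Omega$.

\begin{theorem}\label{main}
Assume (H1)--(H3), and let $\xi$ be admissible. Put
\begin{equation}
N_n=C_0\,[\xi(\xi-1)]^{-n}\,n^{-\alpha-b/2-7/4}\,e^{2\zeta},\qquad L_n=C_1\,\xi^{-2n}\,n^{-b-2},
\end{equation}
where $C_0$ and $C_1$ are the holomorphic, nowhere vanishing functions on $\Omega$ given by
\begin{equation}
C_0=\frac{e^{\beta/2}\beta^{b/2+1/4}\xi^{b-1}(1-\xi)^{\alpha-1}}{\sqrt{4\pi}\,\Gamma(-\alpha)\,\Wr[y_H,y_\alpha]},\qquad
C_1=-\frac{e^{\beta}\beta^{b+1}\xi^{2b-1}}{2\pi\,\Wr[y_\infty,y_+]} .
\end{equation}
If $\xi\ge1/2$, then, uniformly on compact subsets of $\Omega$,
\begin{equation}\label{master}
\Delta_n=N_n\big\{\Ain[1]+\Aout Se^{-4\zeta}[1]+O(e^{-cn})\big\}+L_n\big\{S[1]+O(e^{-cn})\big\}.
\end{equation}
If $\xi<1/2$, the same formula holds with the $N_n$ term omitted.
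\end{theorem}

\emph{Proof.} Choose $\rho$ slightly larger than $\xi$, so that the disk $|x-\xi|\le\rho$ contains no further pole. If $\xi<1/2$, this disk excludes $x=1$. Cut the disk along the real axis, to the left of $0$ and, when $\xi\ge1/2$, to the right of $1$. Cauchy's formula on the boundary of the cut disk gives
\begin{equation}\label{split}
T_n(y)=H_n(y)+(-\xi)^{-n}K_n(y).
\end{equation}
Here $H_n$ is the integral around the cut at $x=1$, and $H_n=0$ if $\xi<1/2$. The linear functional $K_n$ collects the cut at $x=0$ and the outer circle.

Since $y_H$ is holomorphic along the cut at $x=1$, we have $H_n(y_H)=0$ exactly. For $\xi\ge1/2$, Watson's lemma for loop integrals (Ref.~\cite{Olver}, Chap.~4) gives
\begin{equation}\label{hn}
h_n\equiv H_n(y_\alpha)=\frac{(1-\xi)^{\alpha-n}\,n^{-\alpha-1}}{\Gamma(-\alpha)}\,[1+O(1/n)] .
\end{equation}
The contribution of the irregular point is computed in Appendix~\ref{appA}.

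\begin{lemma}\label{saddle}
Let $P_n=e^{\beta/2}\xi^b\,t_*^{b+1}e^{2\zeta}/\sqrt{4\pi\zeta}$ and $\partial K_n=K_{n+1}-K_n$. Uniformly on compact subsets of $\Omega$,
\begin{align*}
K_n(y_+)&=P_n[1], & K_n(y_\infty)&=Se^{-4\zeta}P_n[1]+O(e^{-cn}),\\
\partial K_n(y_+)&=t_*P_n[1], & \partial K_n(y_\infty)&=-t_*Se^{-4\zeta}P_n[1]+O(e^{-cn}).
\end{align*}
\end{lemma}

Insert Eq.~\eqref{split} into Eq.~\eqref{cas} for the pair $y_H,y_\alpha$. The part quadratic in $K$ is an alternating bilinear form on a two-dimensional space, so it may be evaluated on the pair $y_\infty,y_+$ instead. We obtain the exact identity
\begin{equation}\label{exact}
\Delta_n=\frac{h_{n+1}K_n(y_H)+\xi^{-1}h_nK_{n+1}(y_H)}{(-\xi)^{n}\,\Wr[y_H,y_\alpha]}
-\frac{K_n(y_\infty)\,\partial K_n(y_+)-K_n(y_+)\,\partial K_n(y_\infty)}{\xi^{2n+1}\,\Wr[y_\infty,y_+]} .
\end{equation}
By Lemma~\ref{saddle}, both $K_n(y_H)$ and $K_{n+1}(y_H)$ have the form
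\[
P_n\big\{\Ain[1]+\Aout Se^{-4\zeta}[1]+O(e^{-cn})\big\}.
\]
Using Eq.~\eqref{hn} and $(1-\xi)^{-1}+\xi^{-1}=[\xi(1-\xi)]^{-1}$, the first term of Eq.~\eqref{exact} becomes the $N_n$ term of Eq.~\eqref{master}. It is absent for $\xi<1/2$. The second numerator equals $2t_*Se^{-4\zeta}P_n^2[1]+O(e^{-cn})$, which gives the $L_n$ term. $\square$

The $N_n$ term couples the horizon to infinity and contains the QNM condition. The $L_n$ term involves infinity alone. Their ratio is
\begin{equation}\label{ratio}
\frac{L_n}{N_n}=\frac{C_1}{C_0}\Big(\frac{\xi-1}{\xi}\Big)^{n}n^{\alpha-b/2-1/4}\,e^{-2\zeta},
\end{equation}
which tends to zero precisely when $\xi\ge1/2$.

\section{Results for the QN frequencies}
\label{results}

\subsection{Convergence and error}

\begin{theorem}\label{conv}
Assume (H1)--(H3), and let $\xi\ge1/2$ be admissible. Then $\Delta_n/N_n\to\Ain$ locally uniformly on $\Omega$. A zero $\omega_*$ of $\Ain$ of order $p$ attracts exactly $p$ AIM roots, counted with multiplicity. A compact subset of $\Omega$ without QN frequencies contains no root for large $n$. If $p=1$, the root $\omega_n$ satisfies
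\begin{align}
\omega_n-\omega_*&=-\frac{\Aout S}{\partial_\omega\Ain}\,e^{-4\sqrt{an/\xi}}\,[1]+O(e^{-cn}) &&(\xi>1/2),\label{err1}\\
\omega_n-\omega_*&=-\frac{C_1S}{C_0\,\partial_\omega\Ain}\,(-1)^n\,n^{\alpha-b/2-1/4}\,e^{-2\sqrt{2an}}\,[1]+O(e^{-cn}) &&(\xi=1/2),\label{err2}
\end{align}
with all functions evaluated at $\omega_*$. If instead $\xi<1/2$, then $\Delta_n/L_n\to S$ locally uniformly on $\Omega$.
\end{theorem}

\emph{Proof.} The two limits follow from Eqs.~\eqref{master} and \eqref{ratio}, and the count of roots from Hurwitz's theorem. At a root, Eq.~\eqref{master} reads
\[
\Ain[1]=-\Aout Se^{-4\zeta}[1]-(L_n/N_n)S[1]+O(e^{-cn}).
\]
For $p=1$ this first gives $\omega_n-\omega_*=O(e^{-c\sqrt n})$. Hence replacing $\omega_n$ by $\omega_*$ changes $\Aout e^{-4\zeta}$ and $L_n/N_n$ only by factors $[1]$. The change in $S$ is $O(\omega_n-\omega_*)$ and is absorbed in the left-hand side. For $\xi>1/2$ the ratio \eqref{ratio} is $O(e^{-cn})$, while for $\xi=1/2$ it dominates $e^{-4\zeta}$. $\square$

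To see that the restriction on $\xi$ is necessary, we must show that $S$ does not vanish at a QNM. This follows from the next lemma, proved in Appendix~\ref{appB}.

\begin{lemma}\label{closed}
Let $s\le2$ and $\omega\ne0$, and suppose that the ingoing solution $y$ is holomorphic also at $x=0$. Then $4i\omega$ is an integer. For $s=1/2$ and $3/2$, the functions $F$ and $G$ have finite limits as $\chi\to\infty$, and exactly one of the limits is nonzero. It is $G(\infty)$ if $4i\omega$ is even, and $F(\infty)$ if $4i\omega$ is odd.
\end{lemma}

\begin{theorem}\label{sharp}
Let $s\in\{0,\frac12,1,\frac32,2\}$, and let $\omega_*$ be a Schwarzschild QN frequency with $\re\omega_*\ne0$. Then $S(\omega_*)\neq0$, and $\omega_*$ is a limit of AIM roots if and only if $\xi\ge1/2$. For $\xi<1/2$, a fixed neighborhood of $\omega_*$ contains no root for all large $n$.
\end{theorem}

\emph{Proof.} If $S(\omega_*)=0$, then $y_H=\Aout y_\infty$ is holomorphic at $x=0$, and Lemma~\ref{closed} forces $\re\omega_*=0$. The rest follows from Theorem~\ref{conv}. $\square$

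Since $\Aout\ne0$ at a QNM, Eqs.~\eqref{err1} and \eqref{err2} give the true size of the error at every simple nonimaginary frequency of these fields. This includes the nine frequencies proved to be simple in Ref.~\cite{BDSch}.

\subsection{Spin $0$, $1$ and $2$ QN frequencies}

Restoring units, let $r_0=2M/\xi$ be the expansion radius. The AIM converges if and only if $r_0\le4M$. For $r_0<4M$ and a simple frequency,
\begin{equation}
|\omega_n-\omega_*|\sim{\rm const}\times\exp\Big[-4\sqrt{n\,r_0\,\big(|\omega_*|-|\im\omega_*|\big)}\Big].
\end{equation}
The exponent is small for frequencies close to the imaginary axis. In the limit $r_0\to2M$ it is the exponent that separates the minimal from the dominant solution of Leaver's recurrence \cite{Leaver}. It improves by a factor of up to $\sqrt2$ as $r_0$ grows, and is then halved abruptly at $r_0=4M$.

There is thus no best fixed expansion point. However, the estimates behind Theorem~\ref{main} are uniform for $\xi$ in compact admissible subsets of $[\frac12,1)$. With $\xi=\frac12+n^{-1/3}$ the ratio \eqref{ratio} is $O(e^{-cn^{2/3}})$, so this choice attains the limiting exponent.

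\subsection{Spin $1/2$, $3/2$ and $5/2$ QN frequencies}

In the variable $\chi$ the condition $\xi\ge1/2$ becomes $r_0\le8M/3$. In particular, for spin $1/2$ and $3/2$ an expansion at the photon sphere $r_0=3M$ converges to no nonimaginary QN frequency. For the spin $5/2$ equation, Theorem~\ref{conv} gives convergence to all nonimaginary QN frequencies when $\frac12\le\xi<\xi_1$.

\section{Purely imaginary frequencies}
\label{imag}

\subsection{Roots near the branch cut}

For the Schwarzschild equations $\Delta_n$ is a polynomial in $\omega$, whereas $\Ain$ has a cut along the negative imaginary axis. The next theorem describes how the roots imitate this cut.

\begin{theorem}\label{cut}
Consider any of the six fields, with $\xi\ge1/2$ admissible.

(i) The counting measure of the AIM roots, divided by $\sqrt n$, converges weakly to a measure supported on the negative imaginary axis. The number of roots with $|\omega|\le\sigma$ is
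\begin{equation}
\frac2\pi\sqrt{\frac{2\sigma n}{\nu\xi}}+o(\sqrt n).
\end{equation}
In particular, every point of the cut is a limit of roots.

(ii) Suppose that $\xi>1/2$ and that, at $\omega=\omega_0$, all solutions of Eq.~\eqref{ode} are holomorphic at $x=1$. Then for large $n$ there is a root within $e^{-c\sqrt n}$ of $\omega_0$.
\end{theorem}

\emph{Proof.} Put $Q_n=[\xi(1-\xi)]^n\Delta_n$. The vector $(y,x^2y')$ obeys a linear system with a matrix of order $x^{-2}$. Gronwall's inequality then gives $|y|\le Ce^{C/|x|}$ near $x=0$ in the cut disk. Passing around $x=0$ at distance $n^{-1/2}$, we find $|K_n(y)|\le e^{C\sqrt n}$, on the imaginary axis as well.

On a circle $|\omega|=R$ that avoids $\alpha\in\mathbb Z$, Eqs.~\eqref{cas}, \eqref{split} and \eqref{hn} now give
\begin{equation}\label{upper}
|Q_n|\le e^{C\sqrt n}.
\end{equation}
The maximum principle extends this bound to $|\omega|\le R$.

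(i) The functions $v_n=n^{-1/2}\ln|Q_n|$ are subharmonic and, by Eq.~\eqref{upper}, locally uniformly bounded above. By Theorem~\ref{conv} they tend almost everywhere to $v=2\re\sqrt{a/\xi}$. Such a sequence is precompact in $L^1_{\rm loc}$ unless it tends to $-\infty$ (Ref.~\cite{Hormander}, Theorem 4.1.9). Hence $v_n\to v$ in $L^1_{\rm loc}$, and the scaled counting measures $\nabla^2v_n/2\pi$ converge to $\nabla^2v/2\pi$.

The function $v$ is harmonic off the cut, and its mean on the circle $|\omega|=\sigma$ is $(4/\pi)\sqrt{2\sigma/\nu\xi}$. By Jensen's formula, the mass inside the circle is $\sigma\,d/d\sigma$ of this mean, which is the stated value.

(ii) At $\omega_0$ we have $H_n=0$ on all solutions. Equation~\eqref{cas} therefore gives
\[
|Q_n(\omega_0)|\le e^{C\sqrt n}\,[(1-\xi)/\xi]^n\le e^{-cn}.
\]
In the disk $|\omega-\omega_0|<1$ write $Q_n=B_nZ_n$, where $B_n$ is the Blaschke product of the $O(\sqrt n)$ roots in that disk. Then $Z_n$ has no zeros and $|Z_n|\le e^{C\sqrt n}$.

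At a fixed nonimaginary point of the disk where $\Ain\ne0$, we have $|Z_n|\ge|Q_n|\ge1$ for large $n$. Harnack's inequality for $C\sqrt n-\ln|Z_n|$ yields $|Z_n(\omega_0)|\ge e^{-C\sqrt n}$, so that $|B_n(\omega_0)|\le e^{-cn}$. If $d_n$ is the distance from $\omega_0$ to the nearest root, then $d_n<1$ and $d_n^{\,C\sqrt n}\le|B_n(\omega_0)|$. The claim follows. $\square$

A frequency as in (ii) passes the usual test of stability under an increase of $n$, just as a QN frequency does. Yet its definition makes no reference to the boundary condition at infinity.

\subsection{Spin $1/2$ and $3/2$}

Let $\omega=-i\sigma$ with $\sigma>0$. The limits of $y_\infty$ from the two sides of the cut are the solutions $y_\infty^\pm$ defined by Eq.~\eqref{sectors} with $\varphi=\pm\pi$. We call $-i\sigma$ a QN frequency if one of them is proportional to the ingoing solution. This is necessary for the Green function to have a pole on either side of the cut.

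\begin{theorem}\label{half}
(i) For $s=1/2$ and $3/2$ and every $\ell$, all solutions of Eq.~\eqref{ode} are holomorphic at the horizon when $M\omega=-ik/4$, $k=1,2,\dots$. These values therefore attract AIM roots as in Theorem~\ref{cut}(ii).

(ii) The spin $1/2$ field has no QN frequency on the negative imaginary axis.

(iii) For each $\ell$ the spin $3/2$ field has at most one. If it exists, it is $M\omega=-ik/4$ with an integer $k>\kappa^2(\kappa^2-1)\ge12$.
\end{theorem}

\emph{Proof.} (i) Here $2i\omega=k$, so the exponents of Eq.~\eqref{zsys} differ by $k-1/2$, which is not an integer. There are thus two Frobenius solutions without logarithms. Near the horizon $E$ equals $z^{-i\omega}$ times a nonvanishing holomorphic function. The corresponding solutions $y=(\chi\tilde F+G)/E$ are holomorphic functions of $\chi$ multiplied by $1$ and by $z^{k-1/2}=\chi^{2k-1}$. Both are holomorphic at $\chi=0$.

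For (ii) and (iii), suppose that $-i\sigma$ is a QN frequency. Equation~\eqref{ode} and the ingoing solution are real on $(0,1)$. By uniqueness in Eq.~\eqref{sectors}, $y_\infty^+$ and $y_\infty^-$ are complex conjugates there, and $y_\infty^-(x)=y_\infty^+(xe^{2\pi i})$. One of them is proportional to a real solution, and both behave as $x^m$ for $x\to0^+$, so they are equal. The mode $y$ is therefore single valued and holomorphic at $x=0$, and Lemma~\ref{closed} applies.

Continue the mode through $x=0$ to $1<\chi<\infty$. This is the interval $-\infty<r<0$, on which $r_*=r+\ln|r-1|$ increases with $\chi$. After removal of a constant phase, $F$ and $G$ are real there. They decay exponentially as $r\to-\infty$, and $\dot\psi/\psi\to\sigma$.

(ii) Equation~\eqref{FG} gives
\begin{equation}
\frac{d}{dr_*}(FG)=W(F^2+G^2).
\end{equation}
The right-hand side is negative, because $W_{1/2}<0$ for $\chi>1$. But $FG$ vanishes at $\chi=1$ and, by Lemma~\ref{closed}, at $\chi=\infty$. This is a contradiction.

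(iii) By Eq.~\eqref{V32}, $V$ is regular and positive for $\chi>1$. Take $\psi>0$ near $r=-\infty$ and put $q=\dot\psi/\psi$. The identity
\[
\frac{d}{dr_*}\big[e^{\sigma r_*}(\dot\psi-\sigma\psi)\big]=e^{\sigma r_*}V\psi
\]
shows that $\psi>0$ and $q>\sigma$ on the whole interval. Hence $\dot q=V+\sigma^2-q^2<\dot U$, and $q-U$ decreases strictly from its value $\sigma$ at $\chi=1$. Since $U-W\to-\kappa^2\mu$ as $\chi\to\infty$,
\begin{equation}
\lim_{\chi\to\infty}(q-W)<\sigma-\kappa^2\mu .
\end{equation}
On the other hand, $q-W=\sigma(F-G)/(F+G)$. By Lemma~\ref{closed}, its limit is $+\sigma$ if $4\sigma$ is odd and $-\sigma$ if $4\sigma$ is even. Only the second case is possible, and it requires $k=2\sigma>\kappa^2\mu$.

Finally, suppose there were two such modes, with $\sigma_1<\sigma_2$. The Wronskian $\dot\psi_2\psi_1-\dot\psi_1\psi_2$ vanishes at $r=-\infty$ and has derivative $(\sigma_2^2-\sigma_1^2)\psi_1\psi_2>0$. Thus $q_2>q_1$, which in the limit gives $-\sigma_2\ge-\sigma_1$, a contradiction. $\square$

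The purely imaginary frequencies tabulated for these spins in Ref.~\cite{MMSZ} correspond to $k=1,\dots,5$. None of them is a QN frequency, for any $\ell$. They coincide for the two spins because part (i) uses only that $W$ is odd in $\chi$.

At these frequencies the incoming solution is also flat at $x=0$ (compare Ref.~\cite{BDS}), so every solution is smooth on $[0,1]$. Agreement with a pseudo-spectral calculation, which imposes only regularity, is therefore not an independent confirmation.

\subsection{Spin $5/2$}

In Eq.~\eqref{V52} the potential is $O(\chi^2)$ at the horizon, and so is $\omega^2+g^2+Jg'$. Hence $s_0$ is regular there, while the residue of $\lambda_0$ is proportional to $1-\alpha$. At $\alpha=1$, that is $M\omega=-i/8$, the horizon is an ordinary point and Theorem~\ref{cut}(ii) applies. This accounts for the value $-0.125000i$ in Ref.~\cite{MMSZ}, the only imaginary spin $5/2$ entry on which its three calculations agree to all quoted digits.

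\section{Discussion and Conclusions}
\label{concl}

We have shown that, with a suitable expansion point, the AIM finds all Schwarzschild QN frequencies off the imaginary axis and has no other limits there. For $s\le2$ the point must satisfy $r_0\le4M$ in the coordinate $u$, and $r_0\le8M/3$ in the coordinate $\chi$. On the negative imaginary axis the roots are dense in the limit, and even rapid convergence does not signal a mode.

Theorems~\ref{main} and \ref{conv} are not restricted to Schwarzschild. Take the radial Teukolsky equation of a subextremal Kerr black hole, with $x=r_+/r$ and the ingoing and outgoing factors removed. Conditions (H1)--(H3) hold wherever the angular eigenvalue is holomorphic in $\omega$. We have $a=-2i\omega r_+$, and the only further finite pole is $x=r_+/r_->1$. The AIM therefore converges on $\Omega$ for $\frac12\le\xi<\min(1,r_+/2r_-)$, a range that always contains the midpoint. Polynomial dependence on $\omega$ is not needed. A scalar field of mass $m_0$ is thus covered too, with $a=-2ir_+\sqrt{\omega^2-m_0^2}$, away from the branch points.

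Our statements concern exact arithmetic, fixed $\ell$ and bounded frequencies, and we prove no convergence theorem for the pseudo-spectral method. For spin $3/2$ we have not excluded the single possible exception in Theorem~\ref{half}(iii). For spin $5/2$ we have not shown that $S\neq0$ at the QN frequencies, so the condition on $\xi$ is proved only to be sufficient. Nor have we decided whether that equation has modes on the cut.

\appendix

\section{Contribution of the irregular singular point}
\label{appA}

Here we prove Lemma~\ref{saddle}. Put $x=\xi(1-e^{-t})$, so that $(x-\xi)^{-n-1}dx=-(-\xi)^{-n}e^{nt}dt$. The cut at $x=0$ becomes $[-\tau,0]$, where $\tau=\ln(\rho/\xi)$ is small.

The outer circle contributes $O(e^{-cn})$ to $K_n$. Rotating the two edges of the cut by the angle $\varphi/2$ also costs $O(e^{-cn})$, because $\re t\le-\tau\cos(\varphi/2)$ on the connecting arcs $|t|=\tau$. Therefore
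\begin{equation}
K_n(y)=\frac1{2\pi i}\int_\gamma y\,e^{nt}dt+O(e^{-cn}).
\end{equation}
The contour $\gamma$ comes in from $|t|=\tau$ along $\arg t=\varphi/2-\pi$. It then follows the circle $t=t_*e^{i\theta}$, $|\theta|\le\pi$, and goes out along $\arg t=\varphi/2+\pi$. Since $|\varphi|<\pi$, all of $\gamma$ lies in the sector \eqref{sectors} of $y_\infty$. The half that follows $t_*$ lies in the sector of $y_+$, and the half that precedes $t_*$ lies in the sector of $y_-$.

\emph{The outgoing solution.} As $y_\infty$ is bounded, the circle can be shrunk to the origin. The two rays then combine into the jump \eqref{stokes}, evaluated at $x=\xi(e^t-1)$, where $a/x=\beta/t-\beta/2+O(t)$. This gives
\begin{equation}
K_n(y_\infty)=\frac{S\,e^{\beta/2}\xi^b}{2\pi}\int_0^{\tau e^{i\varphi/2}}e^{-\beta/t-nt}\,t^b[1+O(t)]\,dt+O(e^{-cn}).
\end{equation}
With $t=t_*e^{\eta}$ the exponent is $-2\zeta\cosh\eta$. By Laplace's method the integral is $t_*^{b+1}\sqrt{\pi/\zeta}\,e^{-2\zeta}[1]$, as required.

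\emph{The incoming solution.} The solutions $y_+$ and $y_-$ have the same expansion for $|\arg x-\varphi|<\pi/2$, where they are exponentially large. So $y_+-y_-$ is a multiple of $y_\infty$, and we use this on the first half of $\gamma$. The integral of $y_\infty$ over that half can be deformed to run along the ray into the origin and then straight to $t_*$. It is thus $O(e^{\re\zeta})$, which is negligible compared with $P_n$.

What remains is the integral over $\gamma$ of
\[
e^{\beta/2}\xi^b\,e^{\beta/t+nt}\,t^b[1+O(t)].
\]
On the rays the exponent $\beta/t+nt$ has negative real part, so they contribute at most a power of $n$. On the circle it equals $2\zeta\cos\theta$, and Laplace's method gives
\begin{equation}
\frac{t_*^{b+1}}{2\pi}\int_{-\pi}^{\pi}e^{2\zeta\cos\theta+i(b+1)\theta}\,[1+O(t_*)]\,d\theta=\frac{t_*^{b+1}e^{2\zeta}}{\sqrt{4\pi\zeta}}\,[1].
\end{equation}
Hence $K_n(y_+)=P_n[1]$. The error terms are uniform because $|\zeta|$ and $\re\zeta$ are both of order $\sqrt n$.

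\emph{The differences.} For $\partial K_n$ the integrand has the extra factor $e^t-1=t[1+O(t)]$. The same calculations then produce a factor $t_*$ for $y_+$ and a factor $-t_*$ for $y_\infty$, whose saddle lies on the rays. $\square$

As a check on the constants, consider $x^2y''+[a+(1+e_1+e_2)x]y'+e_1e_2y=0$, which has no horizon and has $b=1-e_1-e_2$. Its Taylor coefficients obey a three-term recurrence, from which
\[
\Delta_n=\xi^{-2n}\frac{(e_1)_n(e_2)_n}{n!\,(n+1)!}.
\]
The connection formula for Kummer's function gives $S=2\pi a^{-b}/[\Gamma(e_1)\Gamma(e_2)]$, and $C_1=a^b/2\pi$. Thus $\Delta_n\sim L_nS$, in agreement with Theorem~\ref{main}.

\section{Solutions holomorphic at both endpoints}
\label{appB}

Here we prove Lemma~\ref{closed}. For integer spin the only finite singular points are $u=0$ and $u=1$, so $y$ is entire. The point $u=\infty$, that is $r=0$, is a regular singular point, so $y$ is a polynomial. Then $\psi=Ey$ behaves as $r^{2i\omega+j}$ at $r=0$, for some integer $j$. The exponents of Eq.~\eqref{schr} at $r=0$ are $1\pm s$, and therefore $2i\omega$ is an integer.

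For $s=1/2$ and $3/2$, consider the vector $(\tilde F,G)/E$ as a function of $z$. It is holomorphic at $z=0$ because the solution is ingoing. It is holomorphic at $z=1$ because $y$ and $(\dot\psi-W\psi)/E=Jy'+(g-W)y$ are.

The only other finite singular point of Eq.~\eqref{zsys} is $z=\kappa^2$, for $s=3/2$. By Eq.~\eqref{V32}, every $\psi$ is holomorphic at $\chi=\kappa$, so all solutions of Eq.~\eqref{zsys} are meromorphic at $z=\kappa^2$. The vector is therefore single valued in the whole $z$ plane. In other words, $G/E$ is an even and $F/E$ an odd meromorphic function of $\chi$.

The forms $dr_*=2\,d\chi/(\chi u^2)$ and $W\,dr_*$ are holomorphic at $\chi=\infty$, which is thus an ordinary point of Eq.~\eqref{FG}. So $F$ and $G$ are holomorphic there and do not both vanish. Moreover, $E$ equals $\chi^{-4i\omega-2m}$ times a function that is holomorphic and nonzero at $\chi=\infty$.

If $G(\infty)\ne0$, the parity of $G/E$ forces $4i\omega$ to be an even integer. If $F(\infty)\ne0$, the parity of $F/E$ forces it to be an odd integer. Exactly one of these cases occurs. $\square$

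\end{document}
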